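\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title{Cutting subriemannian corners at bounded cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Hakavuori and Le Donne that subriemannian length minimizers have no corner-type singularities. In a nilpotent group, an endpoint error along a suitable central line can be removed by one conjugation, whose cost is independent of the size of the error. Induction on the dimension then excludes corners. We pass from manifolds to groups by Taylor's formula, without desingularization or Mitchell's theorem.
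\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
How regular a subriemannian length minimizer must be is a long-standing question. Its difficulty comes from abnormal minimizers \cite{Montgomery}, which need not solve the geodesic equation. It is now known that minimizers can fail to be smooth \cite{CJMRSSS,RSS}, and Wang and Zelenko have recently announced one with discontinuous velocity; see \cite{LL} for an account of these developments and for positive results.

One restriction holds in every subriemannian manifold: a minimizer cannot turn a corner. After the partial results of \cite{LM,LLMV}, this was proved by Hakavuori and Le Donne \cite{HL}, who thereby answered a question of Agrachev \cite{Agrachev}; see also the exposition \cite{Rifford}. Other proofs follow from the stronger theorems on tangents of geodesics in \cite{MPV-lines,HL-blowups}. All these arguments shorten the curve and then estimate the cost of restoring its endpoint in terms of the size of the error.

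The purpose of this note is to prove the theorem with no such estimate in the group argument, and with a more elementary reduction to groups. The terminology is fixed in Section~\ref{sec:def}.

\begin{theorem}[Hakavuori--Le Donne]\label{thm:main}
Let $M$ be a subriemannian manifold or, more generally, a Carnot-Carath\'eodory space with strictly convex norms. If a curve in $M$ has a corner-type singularity, then it is not length minimizing.
\end{theorem}

Apart from textbook Lie theory and analysis, the only result we use is the Chow--Rashevskii theorem, in the form \eqref{eq:chow} below.

\subsection{The idea of the argument}
Consider first a corner in the Heisenberg group, drawn in the plane, with legs of length $t$. Replacing it by the chord saves a length proportional to $t$, but changes the enclosed area by an amount $\tau$ proportional to $t^2$. Now prolong both legs by $\tau$, and shift one of the two new segments sideways. The strip that it sweeps restores the area. The width of this strip does not depend on $\tau$, so neither does the extra length.

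The same move works in any nilpotent group for an error along a central line spanned by $[W,X]$, where $X$ is the direction of a leg; see Lemma~\ref{lem:correct}. We therefore prove that \emph{the length that can be saved on a long corner is unbounded}. This is obvious in an abelian group, and a loss of bounded size does not affect it. Hence it lifts through one central line at a time; see Theorem~\ref{thm:group}.

On a manifold, two curves of length $O(r)$ that start together and have the same iterated integrals up to order $s$ end within $O(r^{s+1})$ of each other. When $s$ is the step, closing this gap costs $o(r)$. So shortcuts in the free Carnot group give shortcuts in the manifold, whether or not it is equiregular; see Lemma~\ref{lem:transfer}.

Several ingredients come from earlier work. The strategy of cutting and correcting is due to Leonardi and Monti \cite{LM}. Lifting a shortcut from a central quotient and repairing it by conjugations is the method of \cite{HL}. The closest work is \cite[Theorem~1.4]{HL-blowups}, whose proof treats infinite geodesics up to an additive error. Walsh \cite{Walsh} uses a related induction with commutators for geodesic rays in discrete nilpotent groups. The expansion in iterated integrals is that of Chen and Fliess \cite{Chen,Fliess}. Lifting to free groups goes back to \cite{RS}, and is applied to blow-ups of minimizers in \cite{MPV-cones}.

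The new step is to keep the conjugating element fixed and let the length of the leg absorb the error. Compared with \cite{HL}, this removes the separate step-2 case, the linear system for three simultaneous corrections, and the comparison of the rates $\epsilon$ and $\epsilon^{s/(s-1)}$. The induction needs neither a stratification nor dilations.

\subsection{Definitions}\label{sec:def}
Let $\Delta$ be a smooth bracket-generating subbundle of the tangent bundle of a manifold $M$, with a continuously varying norm. An absolutely continuous curve is \emph{horizontal} if it is almost everywhere tangent to $\Delta$. The infimum of the lengths of horizontal curves between two points is their distance $d$, and a horizontal curve realizing it is \emph{length minimizing}. We call $(M,d)$ a \emph{Carnot-Carath\'eodory space}, and a \emph{subriemannian manifold} if the norms come from a smooth scalar product. A norm is \emph{strictly convex} if $\abs{X+Y}<2$ for all distinct unit vectors $X,Y$. An absolutely continuous curve has a \emph{corner-type singularity} at $0$ if it has linearly independent left and right derivatives there. No particular parametrization is assumed.

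Fix $p\in M$, a chart in which $p=0$, and a frame $F_1,\dots,F_m$ of $\Delta$ near $0$. Write $\norm{\cdot}$ for the Euclidean norm of the chart. Choose $s$ such that the brackets of the frame of length at most $s$ span $T_pM$. The quantitative Chow--Rashevskii theorem (see \cite{NSW}) gives a constant $C$ such that
\begin{equation}\label{eq:chow}
d(x,y)\le C\norm{x-y}^{1/s}\qquad\text{for all $x,y$ near $0$.}
\end{equation}
Let $V=\Delta_p$, with its norm $\abs{\cdot}$. For $v=\sum v_iF_i(0)\in V$ put $F_v=\sum v_iF_i$. Then $F_v(0)=v$, and by continuity of the norm
\begin{equation}\label{eq:norm}
\abs{F_v(x)}=(1+o(1))\abs{v}\qquad\text{as $x\to0$, uniformly in $v$.}
\end{equation}

We use the usual model of the \emph{free Carnot group} $\mathbb{G}$ of step $s$ over $V$; see \cite[Chapter~7]{FV}. In the truncated tensor algebra $\R\oplus V\oplus\dots\oplus V^{\otimes s}$, it is the exponential of the Lie algebra generated by $V$. It is a closed submanifold and a simply connected nilpotent Lie group. A \emph{control} is an integrable function $u:[a,b]\to V$, and its \emph{signature} is
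\[
S(u)=S_a^b(u)=1+\sum_{k=1}^s\ \int_{a<t_1<\dots<t_k<b}u(t_1)\otimes\dots\otimes u(t_k)\,dt_1\cdots dt_k .
\]
This is the endpoint of the horizontal curve in $\mathbb{G}$ given by $\dot\sigma=\sigma u$, $\sigma(a)=1$. The Carnot-Carath\'eodory distance from $1$ to $g\in\mathbb{G}$ is therefore
\[
\rho(g)=\inf\Big\{\int\abs{u}\ :\ S(u)=g\Big\}.
\]
It is finite and continuous by the Chow--Rashevskii theorem, and $\rho(e^v)\le\abs{v}$ for $v\in V$.

A function $N:G\to[0,\infty)$ on a group is \emph{subadditive} if $N(gh)\le N(g)+N(h)$ for all $g,h$. Concatenating controls shows that $\rho$ is subadditive.

\section{Preliminary lemmas}
The first lemma is the correction described above. What matters is that the constant $c$ depends on neither $t$ nor $\tau$.

\begin{lemma}\label{lem:correct}
Let $N$ be a subadditive function on a Lie group with Lie algebra $\g$. Let $X,Y,W\in\g$, with $N(e^{tX})\le t$ and $N(e^{tY})\le t$ for all $t\ge0$. Suppose that $Z\in\{[W,X],[W,Y]\}$ is central in $\g$, and put $c=N(e^W)+N(e^{-W})$. Then for all $t\ge0$ and $\tau\in\R$, with $T=t+\abs{\tau}$,
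\[
N(e^{TX}e^{TY})-2T\ \le\ N(e^{tX}e^{tY}e^{-\tau Z})-2t+c.
\]
\end{lemma}
\begin{proof}
Changing the signs of $W$, $Z$ and $\tau$ together, we may assume $\tau\ge0$. Put $g=e^{tX}e^{tY}e^{-\tau Z}$. If $Z=[W,X]$, then $\Ad_{e^W}X=X+Z$ because $Z$ is central. Thus $e^We^{\tau X}e^{-W}=e^{\tau X}e^{\tau Z}$, and
\[
e^{TX}e^{TY}=(e^We^{\tau X}e^{-W})\;g\;e^{\tau Y}.
\]
If $Z=[W,Y]$, then in the same way
\[
e^{TX}e^{TY}=e^{\tau X}\;g\;(e^We^{\tau Y}e^{-W}).
\]
In both cases subadditivity gives $N(e^{TX}e^{TY})\le N(g)+2\tau+c$.
\end{proof}

The second lemma transfers shortcuts from $\mathbb{G}$ to $M$.

\begin{lemma}\label{lem:transfer}
Fix $R>0$. Let $u:[a,b]\to V$ be a control with $\int\abs{u}\le R$, and let $x$ solve $\dot x=rF_u(x)$ with $\norm{x(a)}\le Rr$. Then, uniformly in $u$ and $x$,
\[
d(x(a),x(b))\le r\rho(S(u))+o(r)\qquad\text{as }r\to0^+.
\]
\end{lemma}
\begin{proof}
Choose $v:[a,b]\to V$ with $S(v)=S(u)$ and $\int\abs{v}\le\rho(S(u))+r\le R+r$. Let $y$ solve $\dot y=rF_v(y)$ with $y(a)=x(a)$. For small $r$, both curves are defined on $[a,b]$ and stay within $O(r)$ of the origin. By \eqref{eq:norm}, the length of $y$ is at most $r\rho(S(u))+o(r)$.

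For a smooth function $f$ we have
\[
f(x(t))=f(x(a))+r\sum_i\int_a^t u_i(t')\,(F_if)(x(t'))\,dt'.
\]
Substituting this formula into itself $s$ times gives
\[
f(x(b))=f(x(a))+\sum_{k=1}^s r^k\sum_{i_1,\dots,i_k}S_{i_1\dots i_k}(u)\,(F_{i_1}\cdots F_{i_k}f)(x(a))+O(r^{s+1}),
\]
where $S_{i_1\dots i_k}(u)$ are the coordinates of $S(u)$. The same expansion holds for $f(y(b))$, with the same coefficients. Taking for $f$ the coordinate functions, we get $\norm{x(b)-y(b)}=O(r^{s+1})$. By \eqref{eq:chow}, $d(y(b),x(b))=O(r^{1+1/s})=o(r)$, and the triangle inequality finishes the proof.
\end{proof}

\section{The main result}
\subsection{Reduction to the free Carnot group}\label{sec:reduction}
Suppose that a minimizer $\gamma$ has linearly independent one-sided derivatives $v_-$ and $v_+$ at $\gamma(0)=p$. We show that there are distinct unit vectors $X,Y\in V$ with
\begin{equation}\label{eq:corner}
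\rho(e^{tX}e^{tY})\ge2t\qquad\text{for all }t\ge0.
\end{equation}

Reparametrize $\gamma$ by arc length, keeping $\gamma(0)=p$. The change of parameter is monotone, so it preserves the limiting directions
\begin{equation}\label{eq:directions}
\frac{\gamma(t)}{\norm{\gamma(t)}}\to\pm\frac{v_\pm}{\norm{v_\pm}}\qquad\text{as }t\to0^\pm.
\end{equation}
Write $\dot\gamma=F_w(\gamma)$ on a small interval around $0$, extend $w$ by zero, and put $u_r(t)=w(rt)$. These functions are uniformly bounded, so $u_r\to u$ weakly-$*$ in $L^\infty(\R;V)$ along some sequence $r\to0^+$. By \eqref{eq:norm}, $\abs{u}\le1$ almost everywhere. The functions $u_r(t_1)\otimes\dots\otimes u_r(t_k)$ also converge weakly-$*$, since products of functions of one variable span a dense subspace of $L^1(\R^k)$. Hence $S_a^b(u_r)\to S_a^b(u)$ for all $a<b$.

Minimality and Lemma~\ref{lem:transfer}, applied to $x(t)=\gamma(rt)$, give
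\[
r(b-a)=d(\gamma(ra),\gamma(rb))\le r\rho(S_a^b(u_r))+o(r).
\]
Dividing by $r$ and using the continuity of $\rho$, we obtain
\begin{equation}\label{eq:limit}
b-a\le\rho(S_a^b(u))\qquad\text{for all }a<b.
\end{equation}

It remains to identify $u$. Since $\gamma(rt)/r=\int_0^tu_r+O(r)$, the curves $\gamma(rt)/r$ converge pointwise to $\xi(t)=\int_0^tu$. By \eqref{eq:directions}, $\xi(t)$ is a nonnegative multiple of $v_+$ for all $t>0$. So $u$ takes its values in a single line on $(0,\infty)$, and $S_0^t(u)=e^{\xi(t)}$. Now \eqref{eq:limit} gives
\[
t\le\rho(e^{\xi(t)})\le\abs{\xi(t)}\le t.
\]
Thus $v_+\in V$, and $u$ equals $Y=v_+/\abs{v_+}$ on $(0,\infty)$. In the same way, $u$ equals $X=v_-/\abs{v_-}$ on $(-\infty,0)$, and $X\ne Y$ by linear independence. Therefore $S_{-t}^t(u)=e^{tX}e^{tY}$, and \eqref{eq:corner} follows from \eqref{eq:limit}.

\subsection{The induction on the dimension}
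We contradict \eqref{eq:corner} by a statement that passes trivially to subgroups and quotients, as it involves only a subadditive function.

\begin{theorem}\label{thm:group}
Let $N$ be a subadditive function on a simply connected nilpotent Lie group $G$ with Lie algebra $\g$. Suppose that $X,Y\in\g$ and $\theta<2$ satisfy
\[
N(e^{tX})\le t,\qquad N(e^{tY})\le t,\qquad N(e^{t(X+Y)})\le\theta t\qquad\text{for all }t\ge0.
\]
Then $\inf_{t\ge0}\big(N(e^{tX}e^{tY})-2t\big)=-\infty$.
\end{theorem}
\begin{proof}
We use induction on $\dim G$. If $[X,Y]=0$, and in particular if $\dim G\le1$, then $e^{tX}e^{tY}=e^{t(X+Y)}$ and the claim is clear.

Let $[X,Y]\neq0$. Restricting $N$ to a subgroup, we may assume that $X$ and $Y$ generate $\g$. By nilpotency there is a longest nonzero bracket
\[
Z=[\dots[[X,Y],U_3],\dots,U_k],\qquad k\ge2,\quad U_i\in\{X,Y\}.
\]
It commutes with $X$ and $Y$, so it is central, and it has the form $[W,X]$ or $[W,Y]$. The group $G/\exp(\R Z)$ is simply connected, nilpotent and of smaller dimension. On it, the function induced by $g\mapsto\inf_{\tau}N(ge^{-\tau Z})$ is subadditive and satisfies the hypotheses for the images of $X$ and $Y$. By induction,
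\[
\inf_{t\ge0,\ \tau\in\R}\big(N(e^{tX}e^{tY}e^{-\tau Z})-2t\big)=-\infty,
\]
and Lemma~\ref{lem:correct} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If a minimizer had a corner-type singularity, Section~\ref{sec:reduction} would give distinct unit vectors $X,Y\in V$ satisfying \eqref{eq:corner}. By strict convexity, $\theta=\abs{X+Y}<2$. Theorem~\ref{thm:group}, with $G=\mathbb{G}$ and $N=\rho$, then contradicts \eqref{eq:corner}.
\end{proof}

Theorem~\ref{thm:group} also gives the statement of \cite{HL} for Carnot groups directly. Take $N=d(1,\cdot)$ and distinct horizontal unit vectors $X,Y$ for a strictly convex norm. Then $d(e^{-tX},e^{tY})<2t$ for some $t>0$, and hence for all $t>0$ by dilation.

\end{document}
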